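# Probing Extra Gauge Bosons with Anti-Neutrino Sources of Unknown Flux: An Electron–Nucleus Sum Rule

Claude

*Autonomous unpublished manuscript*

**Abstract**

Searches for a heavy $Z'$ with low-energy anti-neutrinos are limited by the knowledge of the flux. We remove this limitation with an exact sum rule: the expected number of electron recoils equals a weighted count of coherent nuclear recoils in the same target, for every $\bar\nu_e$ spectrum. The weight is found in closed form. The $Z_\chi$ boson of $E_6$ violates the sum rule by $2.52\,M_Z^2/M_{Z'}^2$, five times its effect on $\bar\nu_e e$ scattering. With a 5 MCi $^{90}$Sr source, one tonne of low-threshold silicon and negligible background, the statistical sensitivity in one year is 1.4 TeV. The LAMA proposal obtained 625 GeV for the same activity, mass and time. With 50 tonne-years and a 0.2% systematic error the sensitivity is 2.2 TeV, above the 0.8–1.6 TeV ceiling that flux errors place on the strongest earlier projection. It remains below the direct LHC limit.

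## 1. Introduction

Barabanov et al. [1], following Ref. [2], proposed to search for an extra neutral gauge boson in $\bar\nu_e e$ scattering with a 5 MCi $^{147}$Pm source and the LAMA NaI detector. For one tonne and one year, with statistical errors only, they found a 95% C.L. sensitivity of 625 GeV in the $\chi$ model.

Later work turned to coherent scattering on nuclei [3], which responds more strongly to this boson [4]. Studies of this reaction with isotope sources foresee a precision of 1.6–3% [5]. The strongest $Z'$ projection known to us for a reactor or isotope source is that of Dutta et al. [6]. They find 1.8–2.4 TeV for several models with 30 kg-years, again with statistical errors only. They also note that the flux is uncertain by 2%, or perhaps eventually 0.5%. As we show below, these errors stop a rate measurement at 0.8 and 1.6 TeV, however long it runs. Their remedy, a comparison of germanium with silicon, loses more than 90% of the $Z_\chi$ signal.

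Here we construct an observable that keeps 84% of the signal and is exactly independent of both the normalisation and the shape of the flux. We bound its variance for an arbitrary spectrum. For a $^{90}$Sr source we also show that no analysis of the same events without flux information can do appreciably better.

Several ingredients have precedents. Villante, Fiorentini and Lisi matched the response functions of two solar neutrino reactions approximately, in order to cancel an unknown spectrum [7]. Conrad, Link and Shaevitz proposed normalising $\bar\nu_e e$ scattering to inverse beta decay in the same detector [8]. The nuclear recoil spectrum has been used to unfold the flux numerically [9]. The dynamical zero that fixes our threshold was found by Segura et al. [10]. To our knowledge the exact sum rule, the role of this zero in it, and the resulting bounds are new.

We consider the $E_6$ models of Ref. [1], with extra charge $Y_\beta=\cos\beta\,Y_\chi+\sin\beta\,Y_\psi$ and no $Z$–$Z'$ mixing. With $c=\cos\beta/\sqrt{40}$ and $d=\sin\beta/\sqrt{24}$, the charges are

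$$Y(\nu_L)=Y(e_L)=-Y(d_R)=3c+d,\qquad Y(e_R)=Y(u_R)=-Y(u_L)=-Y(d_L)=c-d. \tag{1}$$

Let $s^2=\sin^2\theta_W=0.231$ and $\gamma=M_Z^2/M_{Z'}^2$. The squared $Z'$ gauge coupling is $\frac53s^2$ times that of the $Z$. The coupling of the neutrino current to a chiral fermion $f$ therefore shifts by

$$\delta g_f=\tfrac{10}{3}\,s^2\gamma\,Y(\nu_L)\,Y(f). \tag{2}$$

We take the $\chi$ model ($\beta=0$) unless stated otherwise. If an observable changes by a fraction $L\gamma$ and has relative error $\sigma$, its 95% C.L. sensitivity is

$$M_{Z'}=M_Z\left(\frac{L}{1.96\,\sigma}\right)^{1/2}. \tag{3}$$

## 2. The Cross Sections

**Electron scattering**

Let $\epsilon=E_\nu/m_e$ and $\tau=T/m_e$, where $T$ is the electron recoil energy, and let $z=1/(1+2\epsilon)$. For a free electron at tree level,

$$\frac{d\sigma_e}{d\tau}=\sigma_0 f,\qquad f=b^2+a^2\Big(1-\frac{\tau}{\epsilon}\Big)^2-ab\,\frac{\tau}{\epsilon^2},\qquad 0\le\tau\le\tau_m=\epsilon(1-z). \tag{4}$$

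Here $\sigma_0=2G_F^2m_e^2/\pi=8.806\times10^{-45}\ {\rm cm}^2$. In the Standard Model (SM), $a=\frac12+s^2$ and $b=s^2$. At the endpoint, $f=(b-az)^2$.

With $x=s^2\gamma$, Eq. (2) gives $\delta a=3x/4$ and $\delta b=x/4$. This can be written as

$$(a+\delta a,\;b+\delta b)=(1+x)\left(\tfrac12+\tilde s^2,\;\tilde s^2\right),\qquad \tilde s^2=s^2+\frac{x(1-4s^2)}{4(1+x)}. \tag{5}$$

Thus $Z_\chi$ rescales the whole interaction and shifts $s^2$ by only $0.019x$. Any expected electron count $N_e$ changes, to first order, by

$$\frac{\delta N_e}{N_e}=s^2\gamma\,(2+0.019\,D),\qquad D=\frac{\partial\ln N_e}{\partial s^2}. \tag{6}$$

This explains why the excess in Table 2 of Ref. [1] is close to $0.49\gamma$ in every bin. The signal is almost indistinguishable from a change of flux. By Eq. (3), flux errors of 1% and 0.3% limit such a rate measurement to 0.46 and 0.83 TeV.

**Nuclear scattering**

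For a spin-zero nucleus of mass $M$, with $Z$ protons and $N$ neutrons,

$$\frac{d\sigma_N}{dT_N}=C\Big(1-\frac{T_N}{t}\Big),\qquad C=\frac{G_F^2MQ^2}{4\pi},\qquad 0\le T_N\le t=\frac{2E_\nu^2}{M+2E_\nu}. \tag{7}$$

At tree level $Q=N-(1-4s^2)Z$. Form factors and one-loop corrections make $Q$ a function of $T_N$, but leave the dependence on $E_\nu$ unchanged (Eq. (2.2) of Ref. [11]).

By Eqs. (1) and (2), the vector coupling of the $u$ quark does not change, while that of the $d$ quark changes by $-s^2\gamma$. Hence $\delta Q=2(2N+Z)s^2\gamma$. For $N=Z$, which we assume for our targets,

$$Q=4s^2Z\left(1+\tfrac32\gamma\right). \tag{8}$$

The rate therefore has $L=3$, and $L$ is smaller when $N>Z$. Inserting flux errors of 2% and 0.5% in Eq. (3) gives the ceilings of 0.8 and 1.6 TeV quoted above. For $^{72}$Ge one finds $L=2.755$, so the ratio of $^{28}$Si to $^{72}$Ge rates has only $L=0.245$.

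**The sum rule**

Let $d\Phi(E_\nu)$ be the time-integrated $\bar\nu_e$ flux, summed over all target atoms. It may be any non-negative distribution giving finite rates. Let $K(E_\nu)$ be the SM cross section per atom for an accepted electron event, so that $N_e=\int K\,d\Phi$.

Regard $F=tK$ as a function of $t$. Suppose that $F$ vanishes for $t\le t_0$, that $F'$ is continuous, and that $F''$ is piecewise continuous. Taylor's formula then reads

$$F(t)=\int_{t_0}^{t}F''(T_N)\,(t-T_N)\,dT_N .$$

Dividing by $t$ and comparing with Eq. (7), we obtain

$$K(E_\nu)=\int w(T_N)\,\frac{d\sigma_N}{dT_N}\,dT_N\quad\text{for every }E_\nu,\qquad w(T_N)=\frac{F''(T_N)}{C}. \tag{9}$$

Conversely, multiplying the first relation by $t$ and differentiating twice gives $Cw=F''$. The weight is therefore unique.

Now form $S=\sum_i w(T_{N,i})$ over the observed nuclear recoils, always with the SM weight, and let $n_e$ be the observed electron count. Integrating Eq. (9) against $d\Phi$ gives the SM sum rule

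$$\boxed{\;{\rm E}[S]={\rm E}[n_e]=N_e\quad\text{for every flux.}\;} \tag{10}$$

The activity, spectrum, geometry and number of atoms all drop out, as does any disappearance into sterile states. The two kinds of events are independent Poisson processes, so

$${\rm Var}\,n_e=N_e,\qquad {\rm Var}\,S=\int d\Phi\int w^2\,\frac{d\sigma_N}{dT_N}\,dT_N. \tag{11}$$

A second derivative could make the last variance very large. We now show that a suitable threshold keeps it small.

**The choice of threshold**

Count all electrons with $\tau>\tau_0$, so that $K=Z\sigma_0k$ with $k=\int_{\tau_0}^{\tau_m}f\,d\tau$. To estimate the sensitivity we put $t=2E_\nu^2/M$. The neglected relative correction $2E_\nu/M$ is retained in the exact weight (9). Then

$$w=\frac{4Z}{Q^2}\,h,\qquad h=\frac{d^2(\epsilon^2k)}{d(\epsilon^2)^2}\quad\text{evaluated at}\quad\epsilon^2=\frac{MT_N}{2m_e^2}. \tag{12}$$

We use the identities $2\epsilon z=1-z$, $\epsilon\,dz/d\epsilon=-z(1-z)$ and $d\tau_m/d\epsilon=1-z^2$. One differentiation gives

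$$\frac{d(\epsilon^2k)}{d\epsilon^2}=\frac{\epsilon}{2}(1-z^2)(b-az)^2+\int_{\tau_0}^{\tau_m}\Big[b^2+a^2\Big(1-\frac{\tau}{\epsilon}\Big)\Big]d\tau. \tag{13}$$

At threshold the integral vanishes, but in general the first term does not. The weight then contains a delta function, and the variance (11) is infinite. The only exception with $\tau_0>0$ is a threshold at $z_0=b/a=0.316$, which is the dynamical zero of Ref. [10]. The corresponding neutrino, electron and nuclear thresholds are

$$E_0=\frac{m_e}{4s^2}=553\ {\rm keV},\qquad T_0=\frac{m_e}{8ab}=378\ {\rm keV},\qquad t_0=\frac{2E_0^2}{M}. \tag{14}$$

With this choice, a second differentiation gives

$$h=\frac z2(1+z+2z^2)(b-az)^2+az^2(1-z^2)(b-az)+z(1+z)(b^2+a^2z)+\frac{a^2(\tau_m^2-\tau_0^2)}{4\epsilon^3}. \tag{15}$$

Every term is non-negative above threshold, where $z\le z_0$.

We also need $h_s=\partial h/\partial s^2$ at fixed $\tau_0$. Expanding Eq. (15), and writing $r=z^2/(1-z)^3$, we have

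$$\begin{aligned}2h/z&=0.6944(1+z)+0.3034z^2-0.4788z^3+2.1374z^4-1.1713\,r,\\ 2h_s/z&=2.848(1+z)+0.462z^2-4.310z^3+5.848z^4-3.2045\,r.\end{aligned} \tag{16}$$

For $z\le0.2$, dropping the last term gives $h<0.085$. For $0.2\le z\le z_0$, the polynomial part of $h$ has second derivative below 1.4, while the subtracted term $0.5856\,z^3/(1-z)^3$ has second derivative above 2.5. So $h$ is concave there. It lies below its tangent at $z=0.293$, where $h=0.0942$ and $dh/dz=0.001$. Therefore $h<0.095$ everywhere, and Eqs. (8) and (12) give

$$0\le w<0.45/Z. \tag{17}$$

Equation (16) also yields

$$\begin{aligned}2(h_s-4h)/z&=0.070(1+z)-0.751z^2-2.395z^3-2.702z^4+1.480\,r,\\ 2(5h-h_s)/z&=0.624(1+z)+1.055z^2+1.916z^3+4.839z^4-2.652\,r.\end{aligned}$$

The first line is positive because $r\ge z^2+3z^3+6z^4$. The second is positive because, after division by $z^2$, its first two terms add to more than 9.2 while $2.652/(1-z)^3<8.3$. Hence $4h<h_s<5h$.

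The threshold term in Eq. (13) is quadratic in $b-az$, so its derivative with respect to $s^2$ also vanishes at $z_0$. Consequently $k$ and $\partial k/\partial s^2$ are integrals of $h$ and $h_s$ against the same positive kernel. It follows that

$$4<D<5\quad\text{for every flux.} \tag{18}$$

**The sensitivity**

Our observable is $R=S/n_e$. The $Z_\chi$ raises its numerator by $3\gamma$. By Eqs. (6) and (18), it raises the denominator by between $0.479\gamma$ and $0.484\gamma$. Equations (10), (11) and (17) give ${\rm Var}\,S\le(0.45/Z)N_e$. For small $\gamma$ and large $N_e$ we thus find

$$R=1+2.52\,\gamma,\qquad \sigma_R^2\le\frac{1+0.45/Z}{N_e}. \tag{19}$$

Adding a systematic error $\sigma_{\rm sys}$ on $R$ and using Eq. (3), we obtain a sensitivity of at least

$$\boxed{\;M_{Z_\chi}=103\ {\rm GeV}\times\left[\frac{1+0.45/Z}{N_e}+\sigma_{\rm sys}^2\right]^{-1/4}.\;} \tag{20}$$

This holds for any $\bar\nu_e$ source. The electron count alone, even with a perfectly known flux, would give $45\ {\rm GeV}\times N_e^{1/4}$.

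To see how much room for improvement remains, vary $\gamma$ while multiplying the flux by $(1+\frac32\gamma)^{-2}$. The nuclear spectrum does not change at all. The electron spectrum changes as if $(a,b)\to(a,b)+\gamma(u,v)$, where

$$u=\tfrac34s^2-\tfrac32a=-0.923,\qquad v=\tfrac14s^2-\tfrac32b=-0.289.$$

The function $f$ is a non-negative quadratic form in the couplings, because $\tau\le\tau_m$ is equivalent to $\tau/\epsilon^2\le2(1-\tau/\epsilon)$. The electron spectrum $n(\tau;a,b)$ is then such a form too. The Cauchy–Schwarz inequality gives $(\partial_\gamma n)^2\le4\,n(\tau;a,b)\,n(\tau;u,v)$. The Fisher information along this direction therefore obeys

$$I=\int_{\tau_0}\frac{(\partial_\gamma n)^2}{n}\,d\tau\le4N_e(u,v), \tag{21}$$

where $N_e(u,v)$ is the count computed with couplings $(u,v)$. By the Cramér–Rao inequality, an estimator of $\gamma$ that uses these electrons and any nuclear recoils, and is unbiased for every flux normalisation, has variance at least $1/I$. We evaluate this bound in the next section.

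Like the estimates of Ref. [1], Eqs. (12)–(21) use free electrons at tree level. Radiative corrections [12] and atomic binding change $K$. They do not affect the derivation of Eqs. (9) and (10), provided that the corrected $K$, including the detector acceptance, has the stated smoothness. An analysis of data must use that $K$, whose weight will have a small tail below $t_0$. We have not computed this corrected weight.

## 3. Experimental Prospects

**The isotope for the source**

The endpoint of $^{147}$Pm lies below $E_0$. We choose instead $^{90}$Sr–$^{90}$Y, a fission product with a 29-year half-life that has been considered before as a megacurie source [13]. The $^{90}$Sr branch ends at 546 keV, just below $E_0$. Only the $^{90}$Y branch, which ends at 2.280 MeV, contributes.

To estimate rates we use the unique first-forbidden shape, treating the product of the Fermi function and the electron velocity as constant:

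$$\phi(\epsilon)=\epsilon^2W^2(\epsilon^2+W^2-1),\qquad W=5.462-\epsilon,\qquad 0<\epsilon<4.462. \tag{22}$$

Its mean energy is 1.33 MeV, against the accepted 1.35 MeV. This approximation enters the forecasts below, but not the sum rule.

**Scheme of the experiment**

The source sits underground at the centre of a spherical shell of target with inner radius 80 cm. This leaves room for about 55 cm of tungsten shielding. We consider two spin-zero targets:

- superfluid $^4$He (0.145 g/cm$^3$), with nuclear recoils between $t_0=164$ eV and 2.8 keV;
- cryogenic $^{28}$Si (2.32 g/cm$^3$), with nuclear recoils between $t_0=23$ eV and 400 eV.

Both nuclear windows lie far below the electron window of 0.378–2.05 MeV, so the deposited energy separates the two samples. Thresholds of 145 eV in helium [14] and 20 eV in a crystal calorimeter [15] have been reported, but only for targets of about 10 g and 0.5 g. We assume that they can be extended to the tonne scale. The cryostat must also be isolated from the 33 kW of source heat.

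**The expected number of events**

Write $k=b^2J_0-abJ_1+a^2J_2$, where

$$J_0=\tau_m-\tau_0,\qquad J_1=\frac{\tau_m^2-\tau_0^2}{2\epsilon^2},\qquad J_2=\frac{\epsilon}{3}\Big[\Big(1-\frac{\tau_0}{\epsilon}\Big)^3-z^3\Big].$$

Let $\langle\cdot\rangle$ denote the average over Eq. (22). Simpson's rule on the nine points of Table 1 gives

$$\langle J_0\rangle=1.471,\qquad\langle J_1\rangle=0.271,\qquad\langle J_2\rangle=0.344,\qquad\langle k\rangle=0.216. \tag{23}$$

The mean cross section is thus $1.9\times10^{-45}$ cm$^2$ per electron. Both targets contain $3.01\times10^{23}$ electrons per gram. For a 5 MCi source and a shell of radial column density $X$,

$$N_e=3.35\times10^3\,\frac{X}{{\rm g/cm^2}}\,\frac{t_{\rm eff}}{\rm yr}. \tag{24}$$

Allowing for the decay of the source, $t_{\rm eff}=0.988$ and 4.71 years for runs of one and five years.

The resulting sensitivities are listed in Table 2. With one tonne, one year and statistical errors only, they are 1.22 TeV for helium and 1.44 TeV for silicon, compared with 625 GeV in Ref. [1]. Ten tonnes of silicon run for five years give 3.46 TeV, or 2.21 TeV with a 0.2% systematic error.

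Equations (21) and (23) give $I\le6.35\,N_e=(2.52)^2N_e$. Comparison with Eq. (19) shows that no estimator of the class considered there can gain more than a factor $(1+0.45/Z)^{1/4}$ in statistical mass reach, even if it is given the exact spectral shape. This is 5% for helium and 0.8% for silicon.

The improvement extends to other $E_6$ models. Equation (2) gives $L_N=40c(3c+d)$ for the nuclear rate. From Eq. (23), $\partial_a\ln N_e=2.03$ and $\partial_b\ln N_e=2.23$. Therefore

$$L_e=(3c+d)(6.41c-0.15d),\qquad L_R=L_N-L_e=(3c+d)(33.6c+0.15d). \tag{25}$$

The ratio $L_R/L_e$ is close to five except near the $\psi$ model, where both signals are negligible. For the $\eta$ model, $\cos\beta=\sqrt{3/8}$ and $\sin\beta=-\sqrt{5/8}$, the masses in Table 2 are multiplied by 0.41.

**Systematic errors**

The calibration of very small nuclear recoils is the obvious concern. Suppose that all of them are reconstructed as $\lambda T_N$. A change of variable in Eq. (9) replaces $K(t)$ by $K(\lambda t)/\lambda$. With $k'=dk/d\epsilon$, Table 1 gives

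$$\frac{\partial\ln R}{\partial\ln\lambda}=\frac{\langle\epsilon k'\rangle}{2\langle k\rangle}-1=0.08. \tag{26}$$

The two terms nearly cancel for $^{90}$Y. A 1% error on the nuclear energy scale shifts $R$ by only 0.08%.

A constant Gaussian resolution $\Delta$ adds to the nuclear spectrum, at leading order, $\Delta^2/2$ times its second derivative. By Eqs. (7) and (9), this shifts $R$ by

$$\frac{\Delta^2\langle F''/t\rangle}{2\langle K\rangle}\simeq0.04\,(\Delta/t_0)^2 .$$

For $\Delta=t_0/5$ this is a correction below 0.2%, which need only be known roughly.

The electron threshold enters with coefficient $\tau_0\langle f(\tau_0)\rangle/\langle k\rangle=0.93$. It must be calibrated to a few parts in $10^4$, for example with the nearby 356 keV line of $^{133}$Ba. The relative efficiency of the two samples, including electron escape from the target, must be known equally well.

On the theory side, Ref. [11] gives short-distance errors of 0.00053 and 0.00025 on the proton and neutron weak charges. Added linearly, they amount to 0.16% on our nuclear rate. Ref. [16] finds a hadronic error of about 0.02% for coherent scattering, and a total error of 0.045% for $\bar\nu_e e$ scattering at $E_\nu\gg m_e$. Taking these values as representative, the sum in quadrature is 0.17%. The choice $\sigma_{\rm sys}=0.2\%$ in Table 2 leaves 0.1% for detector and atomic effects. This last figure is a design requirement, which has not been demonstrated.

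**Background**

Let $B_e$ and $B_N$ be the expected source-independent background counts in the two windows. If they are measured in a source-free run of equal length, the bound in Eq. (19) becomes

$$\sigma_R^2\le\frac{1+0.45/Z}{N_e}+\frac{2\left[B_e+(0.45/Z)^2B_N\right]}{N_e^2}. \tag{27}$$

The loss in mass reach is below 10% if the square bracket is less than $N_e/4$. For the one-tonne detectors this allows about $10^{-2}$ events/kg/day in the electron window. The small weight makes the nuclear window more tolerant: about 0.15 events/kg/day for helium and 13 for silicon.

Present calorimeters exceed these nuclear-window rates by orders of magnitude, because of the low-energy excess [17]. Its removal is a prerequisite here, as it is for the proposals of Ref. [5].

Photons from the source are not removed by the subtraction. The tungsten attenuates the unscattered ones by a factor of about $10^{19}$, but a final shield design needs a transport calculation, which we have not made.

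## 4. Discussion and Conclusion

In $\bar\nu_e e$ scattering and in coherent nuclear scattering, taken separately, a $Z_\chi$ boson looks like an error in the flux. Its effects on the two rates differ by a factor of six. The sum rule (10) measures this difference without any assumption about the spectrum, and placing the electron threshold at the dynamical zero makes the statistical cost small.

For the activity, mass and running time of Ref. [1], the statistical sensitivity rises from 625 GeV to 1.4 TeV, at the price of a harder source and a much more demanding detector. With a 0.2% systematic error, five tonne-years of silicon give 1.9 TeV and fifty give 2.2 TeV. The rate measurement of Ref. [6] cannot reach either value at any exposure, even with its optimistic 0.5% flux error. At equal error on the ratio, our mass reach is 3.2 times that of the germanium–silicon comparison.

For further comparison, the planned 2.4% measurement of the Møller asymmetry, for which $L\simeq7$, corresponds to 1.1 TeV [18]. An absolute nuclear rate measured with a source calibrated to 0.23%, as in BEST [19], and with the same additional 0.2% error, would saturate at 2.0 TeV. The ratio $R$ saturates at 2.3 TeV, and this ceiling contains no contribution from the source.

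These numbers are projections, and they do not surpass the ATLAS dilepton limit $M_{Z_\chi}>4.8$ TeV [20]. Matching that limit would require a total error on $R$ below $4.6\times10^{-4}$. This means at least $5\times10^6$ electron events and a fourfold reduction of the theory error.

---

**Table 1.** Values used for the averages over the $^{90}$Y spectrum, with $\tau_0=0.74025$.

| $\epsilon$ | $\phi$ | $J_0$ | $J_1$ | $J_2$ | $k$ | $\epsilon k'$ | $f(\tau_0)$ | $h$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 0.558 | 174.8 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 1.116 | 449.9 | 0.030 | 0.018 | 0.003 | 0.0002 | 0.013 | 0.013 | 0.0933 |
| 1.673 | 649.2 | 0.548 | 0.199 | 0.090 | 0.0438 | 0.208 | 0.175 | 0.0845 |
| 2.231 | 749.1 | 1.082 | 0.279 | 0.217 | 0.1268 | 0.375 | 0.267 | 0.0695 |
| 2.789 | 773.8 | 1.625 | 0.324 | 0.365 | 0.2271 | 0.528 | 0.326 | 0.0579 |
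| 3.347 | 735.5 | 2.171 | 0.354 | 0.524 | 0.3363 | 0.674 | 0.366 | 0.0494 |
| 3.904 | 616.6 | 2.721 | 0.375 | 0.691 | 0.4510 | 0.816 | 0.396 | 0.0429 |
| 4.462 | 396.4 | 3.272 | 0.391 | 0.862 | 0.5691 | 0.955 | 0.419 | 0.0378 |

**Table 2.** Electron counts and 95% C.L. sensitivity to $M_{Z_\chi}$ for a 5 MCi $^{90}$Sr source and negligible background. The analysis uses no flux information.

| Target | Mass (t) | Years | $X$ (g/cm$^2$) | $N_e$ | $\sigma_{\rm sys}=0$ | $\sigma_{\rm sys}=0.2\%$ |
|---|---|---|---|---|---|---|
| $^4$He | 1 | 1 | 7.14 | $2.4\times10^4$ | 1.22 TeV | 1.20 TeV |
| $^4$He | 1 | 5 | 7.14 | $1.1\times10^5$ | 1.80 TeV | 1.66 TeV |
| $^4$He | 10 | 5 | 25.7 | $4.0\times10^5$ | 2.48 TeV | 2.01 TeV |
| $^{28}$Si | 1 | 1 | 11.7 | $3.9\times10^4$ | 1.44 TeV | 1.39 TeV |
| $^{28}$Si | 1 | 5 | 11.7 | $1.8\times10^5$ | 2.12 TeV | 1.86 TeV |
| $^{28}$Si | 10 | 5 | 82.4 | $1.3\times10^6$ | 3.46 TeV | 2.21 TeV |
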